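\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Uniqueness and multiplicity of singular solutions, and convergence of the bifurcation curve, for semilinear elliptic equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kikuchi and Kumagai constructed a radial singular solution of $-\Delta u=f(u)$ in two dimensions for a large class of exponential-type nonlinearities. They conjectured that it is unique if $f$ is supercritical in the sense of Trudinger and Moser, and that there are infinitely many if $f$ is subcritical. We settle this conjecture for their class. Every subcritical or critical $f$ in the class has uncountably many radial singular solutions. Uniqueness holds under their supercriticality condition. It persists for growth arbitrarily close to $e^{u^2}$ under a non-oscillation condition, and an example shows that this condition cannot be omitted. In the same range we prove that the bifurcation curve of regular solutions converges to the singular solution, and that it oscillates with amplitude of exact order $((\log f)''(\|u\|_\infty))^{-1/2}$. The proofs rest on an Emden-type transformation with no remainder term.
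\end{abstract}

\section{Introduction}
This paper concerns radial singular solutions of
\begin{equation}\label{eq}
-\Delta u=f(u)
\end{equation}
in two dimensions. Our standing assumption is
\begin{equation}\label{pos}
f\in C^1[0,\infty),\qquad f>0,
\end{equation}
and we write $g=\log f$. A \emph{singular solution} will always be a radial function $U=U(r)$ which solves \eqref{eq} for $0<r\le r_0$, has its first zero at $r_0$, and tends to $\infty$ as $r\to0$. The radius $r_0$ is not prescribed. Any radial solution near the origin which tends to $\infty$ extends to such a function (see Section \ref{s-pre}).

\subsection{Singular solutions in higher dimensions}
In dimensions three and higher, the number of singular solutions is governed by the Sobolev exponent. For powers above this exponent the singular solution is unique \cite{SZ}, and Miyamoto and Naito \cite{MN} proved uniqueness for general supercritical nonlinearities. For general nonlinearities whose growth lies between the Serrin and Sobolev exponents, Fujishima and Ioku \cite{FI} obtained infinitely many singular solutions.

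\subsection{Singular solutions in two dimensions}
In the plane, the critical growth is the Trudinger--Moser growth $e^{u^2}$. Singular solutions for superexponential nonlinearities were constructed in \cite{IKNW,FIRT,Ku}, among other works. The result closest to ours is due to Kikuchi and Kumagai \cite{KK}. With $H=gg''/(g')^2$, they assume the following for large $s$.
\begin{enumerate}
\item[(G1)] $g>0$, $\int^\infty ds/g<\infty$, and $H(s)\to1/q$ as $s\to\infty$, where $q\in[1,\infty)$.
\item[(G2)] $g\in C^5$ and $|H^{(k)}|\le C(g'/g)^k$ for $k=1,2,3$.
\end{enumerate}
For $f=e^{s^p}$ one has $q=p/(p-1)$. By \cite[Theorem 1.1]{KK}, there is then a singular solution such that, with $\rho=-2\log r$ and any $\gamma>0$,
\begin{equation}\label{KKasy}
g(U_\infty(r))=\rho+\log\frac{4g''}{(g')^3}\bigl(g^{-1}(\rho)\bigr)+o(\rho^{-1+\gamma})\qquad\text{as }r\to0.
\end{equation}
They show uniqueness among the solutions with this expansion. In \cite[Remark 1.1]{KK} they conjecture that there are infinitely many singular solutions when $f$ is subcritical and only one when $f$ is supercritical. To our knowledge, this has been open even for $f=e^{s^p}$.

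We use a weaker hypothesis, in which no limit is required to exist. Put
\[
D=\frac{g'}{g''}\frac{d}{ds},\qquad \eta=\frac{g''}{(g')^2},\qquad
\beta=D\log g''=\frac{g'g'''}{(g'')^2}.
\]
\begin{enumerate}
\item[(G)] For large $s$, $g\in C^5$, $g''>0$, and $\beta$, $D\beta$, $D^2\beta$ are bounded. Moreover, $g'\to\infty$ and $\limsup_{s\to\infty}\beta<2$.
\end{enumerate}
Our supercriticality condition is the following.
\begin{enumerate}
\item[(S)] Either $\liminf_{s\to\infty}\beta>0$; or $g''\to\infty$, $\beta>0$ for large $s$, and $D\beta=o(\beta)$.
\end{enumerate}
Under (G) we have $\eta\to0$, and both alternatives in (S) give $g''\to\infty$.

\begin{theorem}\label{t-main}
Assume (G). Then \eqref{eq} has a singular solution $U_\infty$ satisfying
\begin{equation}\label{asy}
\frac{r^2}{4}\,\frac{f\,(g')^3}{g''}\bigl(U_\infty(r)\bigr)=1+O\bigl(\eta(U_\infty(r))\bigr)\qquad\text{as }r\to0.
\end{equation}
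\begin{enumerate}
\item[(i)] If (S) holds, then $U_\infty$ is the only singular solution.
\item[(ii)] If $g''$ is bounded for large $s$, then there are uncountably many singular solutions.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c-KK}
Assume (G1) and (G2). If $q<2$, or if $q=2$ and (S) holds, then \eqref{eq} has exactly one singular solution. If $g(s)=O(s^2)$, it has uncountably many.
\end{corollary}

Under (G1) and (G2), the supercriticality condition used in \cite{KK,Ku} is equivalent to $q<2$. With that meaning of the word, Corollary \ref{c-KK} proves the conjecture, and it also decides the critical case. If supercritical is taken to mean only $g(s)/s^2\to\infty$, then the uniqueness statement needs a further condition when $q=2$.

\begin{theorem}\label{t-ex}
There is a positive $f\in C^\infty[0,\infty)$ which satisfies (G1), (G2) with $q=2$ and $g(s)/s^2\to\infty$, and for which \eqref{eq} has at least two singular solutions.
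\end{theorem}

This phenomenon requires oscillation. Recall that a Hardy field is a field of germs of functions at $+\infty$ which is closed under differentiation. The real functions built from $s$ and constants by arithmetic operations, $\exp$ and $\log$ form such a field \cite{Ha}.

\begin{corollary}\label{c-Hardy}
Assume only \eqref{pos} and that the germ of $g$ lies in a Hardy field. Then \eqref{eq} has a singular solution, and it is unique if and only if $g(s)/s^2\to\infty$. When it is not unique, a nonempty open set of Cauchy data gives singular solutions.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The singular solution is unique for $e^{s^p}$ with $p>2$, for iterated exponentials, and when $f=e^{s^2\log\log s}$ for large $s$. There is a two-parameter family for $e^{s^p}$ with $1\le p\le2$, and for $(1+s)^me^{s^2}$ with any $m\in\R$.
\item Conditions (G) and (S) hold if $g=s^{3+\frac12\sin\log\log s}$ for large $s$, although (G1) fails.
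\item Under (G1) and (G2), formula \eqref{asy} gives \eqref{KKasy} with the remainder $O(\rho^{-1}\log\rho)$; see Remark \ref{r-asy}.
\item We do not consider nonradial solutions. Nor do we give a criterion for uniqueness when $g''$ is unbounded and (S) fails.
\end{enumerate}
\end{remark}

\subsection{Application: convergence of the bifurcation curve}
Let $B_1$ be the unit disc, and consider for $\lambda>0$ the problem
\begin{equation}\label{dir}
-\Delta u=\lambda f(u)\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1.
\end{equation}
Its regular solutions are radial \cite{GNN} and form a curve $(\lambda(\alpha),u(r,\alpha))$, parametrized by $\alpha=u(0,\alpha)>0$. If $r_0$ is the zero of $U_\infty$, we put $\lambda_\infty=r_0^2$ and $u_\infty(r)=U_\infty(r_0r)$.

For supercritical $f$, Kumagai \cite{Ku} proved convergence to some singular solution along subsequences, and obtained infinitely many turning points when $f$ is analytic. Naimen \cite{N1,N2} described the infinite sequence of bubbles in large solutions and deduced that $\lambda(\alpha)$ oscillates for certain classes of $f$. Oscillation around $\lambda_\infty$ under (G1), (G2) and $q<2$ is \cite[Theorem 1.2]{KK}. Bubble towers for a slightly supercritical problem on more general domains were recently constructed in \cite{dPGM}. These results do not say whether $\lambda(\alpha)$ converges. We prove that it does, and find the rate. We write $A\asymp B$ if $A/B$ lies between two positive constants.

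\begin{theorem}\label{t-bif}
Assume (G) and (S). Then, as $\alpha\to\infty$,
\begin{equation}\label{rate}
|\lambda(\alpha)-\lambda_\infty|+|u_r(1,\alpha)-u_\infty'(1)|\asymp g''(\alpha)^{-1/2},
\end{equation}
and $u(\cdot,\alpha)\to u_\infty$ in $C^2_{\rm loc}((0,1])$. Moreover, for each choice of sign,
\begin{equation}\label{osc}
0<\limsup_{\alpha\to\infty}\ \pm g''(\alpha)^{1/2}\bigl(\lambda(\alpha)-\lambda_\infty\bigr)<\infty.
\end{equation}
In particular, \eqref{dir} has infinitely many regular solutions for $\lambda=\lambda_\infty$.
\end{theorem}

The amplitude is thus of order $\alpha^{1-p/2}$ for $f=e^{s^p}$ with $p>2$, and of order $e^{-\alpha/2}$ for $f=e^{e^s}$.

\begin{remark}[Strategy of the proofs]
The idea of comparing a solution with $U_\infty$ through an Emden-type transformation and a Lyapunov function comes from \cite{KK}, which builds on \cite{MM}. We compare the two solutions at the same \emph{height} rather than at the same radius. The nonlinearity then cancels, and we obtain the exact identity \eqref{mono}. Orbits of the resulting system rotate around the point representing $U_\infty$. Large rotations are the bouncing process of \cite{MM}, quantified in \cite{N1,N2}. Under (S), they grow until the solution stops increasing, which gives uniqueness. The rate \eqref{rate} comes from an adiabatic invariant, a classical device \cite{Ar}. For multiplicity, we join small rotations by minimizing a discrete action, as in Aubry--Mather theory \cite{AL,Ma}.
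\end{remark}

Section \ref{s-pre} contains preliminaries, and $U_\infty$ is constructed in Section \ref{s-exist}. Parts (i) and (ii) of Theorem \ref{t-main} are proved in Sections \ref{s-uniq} and \ref{s-mult}, and Theorem \ref{t-bif} in Section \ref{s-bif}. The appendices prove Corollary \ref{c-Hardy} and Theorem \ref{t-ex}.

\section{Preliminaries}\label{s-pre}
The letters $c,C$ denote positive constants which may change from line to line. We shall use the nonnegative functions
\[
\Psi(v)=e^v-1-v,\qquad \Lambda(v)=v\Psi'(v)-\Psi(v)=(v-1)e^v+1.
\]
The first lemma shows that Corollary \ref{c-KK} follows from Theorem \ref{t-main}.

\begin{lemma}\label{l-G}
Assume (G1) and that $g\in C^5$ for large $s$. Then (G2) holds if and only if the first three derivatives of $H$ with respect to $\log g$ are bounded. In that case (G) holds and $\beta\to2-q$. Furthermore, (S) holds if $q<2$, and $g''$ is bounded if $g=O(s^2)$.
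\end{lemma}

\begin{proof}
By (G1), $g''>0$ for large $s$, and then $\int^\infty ds/g<\infty$ forces $g'\to\infty$. Put $\mathcal D=(g/g')\,d/ds$ and $H_k=(g/g')^kH^{(k)}$. Since $(g/g')'=1-H$, we have $\mathcal DH_k=H_{k+1}+k(1-H)H_k$. This gives the equivalence.

Assume (G2). As $H$ converges and $\mathcal D^2H$ is bounded, $\mathcal DH\to0$. From $g''=H(g')^2/g$ and $D=H^{-1}\mathcal D$ we get
\[
\beta=2-H^{-1}+H^{-2}\mathcal DH.
\]
Hence (G) holds and $\beta\to2-q$. If $q<2$, then (S) holds and $g''\to\infty$. Thus $g=O(s^2)$ implies $q\ge2$. In that case $g/(sg')\to1-1/q>0$, and $g''=H(sg'/g)^2g/s^2$ is bounded.
\end{proof}

With $t=\log(4/r^2)$ and $y(t)=u(r)$, the radial equation becomes
\begin{equation}\label{y}
y''+e^{-t}f(y)=0.
\end{equation}
Every solution is strictly concave, so a solution tending to $\infty$ as $t\to\infty$ has $y'>0$. A solution with $y'>0$, continued backward, reaches $y=0$ in finite time. Its inverse function $t=t(s)$ satisfies
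\begin{equation}\label{t}
t''=f(s)e^{-t}(t')^3,\qquad t'>0.
\end{equation}
Conversely, a solution of \eqref{t} on a half-line $[s_0,\infty)$ is convex, tends to $\infty$, and extends to $[0,\infty)$. Singular solutions therefore correspond exactly to the solutions of \eqref{t} which exist for all large $s$.

\section{Existence of a singular solution}\label{s-exist}
Assume (G), and put $\tau=\log g'(s)$, so that $D=d/d\tau$. Since $D\eta=(\beta-2)\eta$, we have $D\eta\le-c\eta$ for large $\tau$.

\begin{proposition}\label{p-exist}
Equation \eqref{t} has a solution $T$ on $[0,\infty)$ for which $\xi=T'/g'$ and $z=\log\bigl(T''g'/(T'g'')\bigr)$ satisfy
\begin{equation}\label{xiz}
\xi=1+(3-\beta)\eta+O(\eta^{3/2}),\qquad z=O(\eta)\qquad\text{as }s\to\infty.
\end{equation}
The corresponding singular solution $U_\infty$ satisfies \eqref{asy}.
\end{proposition}

\begin{proof}
For any solution $t$ of \eqref{t}, define $\xi$ and $z$ in the same way. Then
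\begin{equation}\label{zt}
z=g-t+2\log\xi+3\log g'-\log g''.
\end{equation}
With $\bar\xi=1+(3-\beta)\eta$, differentiation gives
\begin{equation}\label{sys0}
D\xi=\xi\Psi'(z),\qquad Dz=\frac{\bar\xi-\xi}{\eta}+2\Psi'(z).
\end{equation}
Conversely, a solution of \eqref{sys0} with $\xi>0$ defines a solution of \eqref{t} through \eqref{zt}.

Define $\bar z$ by $e^{\bar z}=1+D\bar\xi/\bar\xi$. By (G), both $\bar z$ and $D\bar z$ are $O(\eta)$. The unknowns $m=\log(\xi/\bar\xi)$ and $n=z-\bar z$ satisfy
\[
Dm=e^{\bar z}\Psi'(n),\qquad
Dn=-\frac{\bar\xi}{\eta}\Psi'(m)+2e^{\bar z}\Psi'(n)+2\Psi'(\bar z)-D\bar z.
\]
For $N=(\bar\xi/\eta)\Psi(m)+e^{\bar z}\Psi(n)$ we obtain
\[
DN=D(\bar\xi/\eta)\,\Psi(m)+2e^{2\bar z}\Psi'(n)^2+O(\eta)\Psi(n)+O(\eta)\Psi'(n).
\]
For large $\tau$ the first term is nonnegative, and $\Psi(n)\le C\Psi'(n)^2$ while $N\le1$. Hence there is $\tau_0$ such that
\[
DN\ge\Psi'(n)^2-C\eta|\Psi'(n)|\ge-C\eta^2\qquad\text{if }\tau\ge\tau_0\text{ and }N\le1.
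\]
Solve the system backward from $m=n=0$ at $\tau=j$. As long as $N\le1$, we have $N(\tau)\le C\int_\tau^\infty\eta^2\le C\eta(\tau)^2$. After enlarging $\tau_0$, this bound holds on all of $[\tau_0,j]$. A subsequence converges as $j\to\infty$ to a solution on $[\tau_0,\infty)$ with $N\le C\eta^2$. Thus $m=O(\eta^{3/2})$ and $n=O(\eta)$, which proves \eqref{xiz}. By \eqref{zt}, the left side of \eqref{asy} equals $e^z\xi^{-2}=1+O(\eta)$.
\end{proof}

\begin{remark}\label{r-asy}
Under (G1) and (G2) we have $\eta\asymp1/g$, and $\log(g''/(g')^3)=\log H-\log g-\log g'$ is a Lipschitz function of $\log g$. Hence \eqref{asy} first gives $g(U_\infty)=\rho+O(\log\rho)$, and then \eqref{KKasy} with the remainder $O(\rho^{-1}\log\rho)$.
\end{remark}

\section{An exact Emden-type transformation and uniqueness}\label{s-uniq}
\subsection{The transformation}
We have $T',T''>0$ on $[0,\infty)$. Put
\[
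\theta=\log T',\qquad \e=\frac{T''}{(T')^2},\qquad K=T''=\e e^{2\theta},\qquad b=\frac{T'T'''}{(T'')^2}.
\]
From now on $\theta$ is the independent variable, and a dot denotes $d/d\theta$. Thus
\begin{equation}\label{eps}
\dot\e=(b-2)\e,\qquad \dot K=bK.
\end{equation}
We have $K=g''\xi e^z$ and $d\theta/d\tau=e^z$. Logarithmic differentiation of \eqref{t} gives $b=3+(1-\xi)e^{-z}/\eta$. Also $D\xi=O(\eta)$ and $Dz=O(\eta^{1/2})$, by \eqref{xiz} and \eqref{sys0}. Therefore, as $\theta\to\infty$,
\begin{equation}\label{b}
K\sim g'',\qquad \e\sim\eta,\qquad b=\beta+O(\sqrt\e),\qquad \dot b=O(1).
\end{equation}
In particular, $\e$ is eventually decreasing and decays exponentially.

If (S) holds, then $\sqrt\eta=o(\beta)$ and $|D\beta|\le C\beta$ in both alternatives. It follows that $b\sim\beta$, that $K\to\infty$, and that for large $\theta,\theta'$
\begin{gather}
0<b(\theta')\le Ce^{|\theta'-\theta|/8}\,b(\theta),\label{slow}\\
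|b(\theta')-b(\theta)|\le C\bigl(|\theta'-\theta|\,b(\theta)+\sqrt{\e(\theta)}\bigr)\quad\text{if }|\theta'-\theta|\le1.\label{slow2}
\end{gather}

For an arbitrary solution $t$ of \eqref{t}, define
\[
X=\frac{T'}{t'},\qquad W=T-t,\qquad v=W-2\log X.
\]
Dividing the equations for $t$ and $T$ eliminates $f$ and gives $t''/t'=e^vT''/T'$. Hence $\dot W=(1-X^{-1})/\e$, and
\begin{equation}\label{sys}
\dot X=-X\Psi'(v),\qquad \dot v=\frac{X-1}{\e X}+2\Psi'(v).
\end{equation}
Conversely, a solution of \eqref{sys} with $X>0$ gives the solution $t=T-v-2\log X$ of \eqref{t}. We only consider solutions with $X>0$. The equilibrium $(X,v)=(1,0)$ corresponds to $T$.

Our Lyapunov function is
\[
\Phi=\tfrac12(X-1)^2+\e X^2\Psi(v).
\]
Using \eqref{eps}, \eqref{sys} and $\Psi'-\Psi=v$, we find
\begin{equation}\label{mono}
\dot\Phi=\e X^2\bigl[(b-2)\Psi+2\Psi'(\Psi'-\Psi)\bigr]=\e X^2\bigl[b\Psi(v)+2\Lambda(v)\bigr].
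\end{equation}
Under (S), $\Phi$ is therefore nondecreasing for large $\theta$.

\subsection{Large oscillations}
The next lemma uses nothing but \eqref{sys}.

\begin{lemma}\label{l-time}
For $\delta\in(0,\frac12)$ there is $\e_\delta>0$ with the following property. Suppose that, on some interval, $\delta\le\Phi\le\frac12$ and $\e$ is nonincreasing and at most $\e_\delta$. Then:
\begin{enumerate}
\item[(a)] at each zero of $v$ we have $|X-1|\ge\sqrt{2\delta}$, and $\dot v$ has the sign of $X-1$;
\item[(b)] a subinterval on which $v\ge0$ has length at most $5$;
\item[(c)] a subinterval $[\sigma,\sigma']$ on which $v\le0$ has length at most $2+2\log(2/X(\sigma))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Note that $X\le2$. If $|v|\le1$ and $\e_\delta$ is small, then $\e X^2\Psi\le\delta/2$. Hence $|X-1|\ge\sqrt\delta$ and $\operatorname{sgn}(X-1)\,\dot v\ge1$ there. On a subinterval as in (b) or (c), $X$ is monotone, so $X-1$ changes sign at most once. The time spent in $\{|v|\le1\}$ is thus at most $2$.

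In case (c), $\log X$ is nondecreasing, with speed at least $1/2$ when $v\le-1$. This proves (c).

In case (b), $\log X$ is nonincreasing, with speed at least $1$ when $v\ge1$. The time spent in $\{v\ge1,\ X\ge\frac12\}$ is thus at most $\log4$. On the subinterval where $X\le\frac12$,
\[
\frac{d}{d\theta}e^{W/2}=\frac{e^{v/2}(X-1)}{2\e}\le-\frac1{4\e},\qquad
e^W=X^2e^v\le2X^2(\Psi+1)\le\frac2\e.
\]
Its length is therefore at most $4\sqrt{2\e_\delta}\le1$.
\end{proof}

\begin{proposition}\label{p-large}
Assume (G) and (S), and let $\delta\in(0,\frac12)$. There are $\theta_\delta$ and $C_\delta$ such that the following holds. If a solution satisfies $\delta\le\Phi\le\frac12$ on $[\theta_1,\theta_2]\subset[\theta_\delta,\infty)$ and $v(\theta_2)\ge0$, then
\[
K(\theta_1)\le K(\theta_2)\le C_\delta K(\theta_1).
\]
\end{proposition}

\begin{proof}
We have to bound $\int_{\theta_1}^{\theta_2}b\,d\theta$. The function $d=\frac12-\Phi$ is nonincreasing, and $0\le d\le X$.

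Let $\sigma_1<\dots<\sigma_n$ be the left endpoints of those components of $\{v<0\}$ in $[\theta_1,\theta_2]$ which begin with $X\le1$. By Lemma \ref{l-time}(a), this includes every component except possibly one beginning at $\theta_1$. Put $\sigma_{n+1}=\theta_2$ and $d_j=d(\sigma_j)$.

The $j$-th component ends at a zero of $v$. During it, $X$ increases from at most $1$ to at least $1+\sqrt{2\delta}$, with $\dot X\le2$. So $X$ spends time at least $\sqrt\delta/2$ in $[1,1+\sqrt\delta]$. There $\e X^2\Psi\ge\delta/2$, and \eqref{mono} gives
\[
d_j-d_{j+1}\ge c\min_{[\sigma_j,\sigma_{j+1}]}b>0.
\]
On the other hand, Lemma \ref{l-time} gives
\[
\sigma_1-\theta_1\le C,\qquad \sigma_{j+1}-\sigma_j\le C+2\log(1/d_j).
\]
Combining these estimates with \eqref{slow}, we obtain
\[
\int_{\sigma_j}^{\sigma_{j+1}}b\,d\theta
\le C\Bigl(1+\log\frac1{d_j}\Bigr)d_j^{-1/4}(d_j-d_{j+1})
\le C\bigl(\sqrt{d_j}-\sqrt{d_{j+1}}\bigr).
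\]
The sum over $j$ telescopes. The integral over $[\theta_1,\sigma_1]$ is bounded because $b$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(i)]
Let $(X,v)$ solve \eqref{sys} for all large $\theta$. We show that $\Phi\equiv0$. All statements below concern large $\theta$.

\textbf{Step 1.} \emph{The function $v$ is not eventually negative.} Suppose it is. Then $X$ is increasing. If $X\le1$ throughout, then $v$ is decreasing, so $\dot X/X\ge c$, a contradiction. Otherwise $X\ge1+c$ eventually, and $\dot v\to\infty$. This is also a contradiction.

\textbf{Step 2.} \emph{We have $\Phi\le\frac12$.} If not, then $\Phi\ge\frac12+c$ eventually, by monotonicity. At any zero of $v$ we then have $X>2$ and $\dot v>0$. By Step 1, $v>0$ eventually, so $X$ is decreasing. If $X\ge1$ throughout, then $v$ is increasing and $X\to0$, a contradiction. Hence $X<1$ eventually, and
\[
X\dot X=-X^2\Psi'(v)\le-X^2\Psi(v)\le-c/\e.
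\]
This is incompatible with $X>0$.

\textbf{Step 3.} If $\Phi\not\equiv0$, then $\delta\le\Phi\le\frac12$ eventually, for some $\delta\in(0,\frac12)$. By Step 1, Proposition \ref{p-large} applies with a fixed $\theta_1$ and arbitrarily large $\theta_2$. This contradicts $K\to\infty$.
\end{proof}

\section{Multiplicity of singular solutions}\label{s-mult}
\subsection{Small oscillations}
In this subsection we assume only (G). The map $v\mapsto\omega=\operatorname{sgn}(v)\sqrt{2\Psi(v)}$ is a diffeomorphism of $\R$. Write its inverse as $v=\nu(\omega)$. The functions
\[
\nu'(\omega)=\frac{\omega}{\Psi'(v)},\qquad \Gamma(\omega)=\frac{\Lambda(v)}{\Psi(v)}
\]
are smooth and positive. With $\partial=\omega\,d/d\omega=(2\Psi/\Psi')\,d/dv$, we have
\[
\partial\log\nu'=1-\frac{2e^v\Psi}{(\Psi')^2},\qquad
\partial\log\Gamma=\frac{2ve^v\Psi}{\Psi'\Lambda}-2.
\]
Letting $v\to\pm\infty$ in these formulas, we see that
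\begin{equation}\label{nu}
\partial\log\nu',\quad \partial^2\log\nu',\quad \partial\log\Gamma,\quad \Gamma\nu'\quad\text{are bounded on }\R.
\end{equation}
Moreover $\nu'\to0$ as $\omega\to+\infty$, while $\nu'\sim\partial\nu'\sim|\omega|$ as $\omega\to-\infty$. For $R>0$ put
\[
P(R)=\int_0^{2\pi}\nu'\,d\phi,\qquad
P_1(R)=\int_0^{2\pi}\nu'\sin^2\phi\,d\phi,\qquad
P_2(R)=\int_0^{2\pi}\Gamma\nu'\sin^2\phi\,d\phi,
\]
where $\nu'$ and $\Gamma$ are evaluated at $R\sin\phi$. Then $P\asymp P_1\asymp1+R$ and $P_2\le C$. By dominated convergence,
\begin{equation}\label{P}
P/R\to2,\qquad P'\to2,\qquad P_1/R\to4/3\qquad\text{as }R\to\infty.
\end{equation}

For a solution with $\Phi>0$, define
\[
\ell=\log\Phi,\qquad R=\sqrt{2\Phi/\e},\qquad \mu=\sqrt{\e+\Phi}\asymp\sqrt\e\,(1+R),
\]
and define an angle $\phi$ by
\[
X-1=\sqrt{2\Phi}\cos\phi,\qquad X\omega=R\sin\phi.
\]
A \emph{turn} is a piece of orbit along which $\phi$ increases by $2\pi$. We write $O_1(\mu^j)$ for a function which is $O(\mu^j)$ together with its first partial derivatives in $(\theta,\ell)$.

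\begin{lemma}\label{l-turn}
There is $\mu_0>0$ such that a solution starting with $\Phi>0$ and $\mu\le\mu_0$ completes a turn. During the turn, $\e$, $\Phi$, $R$ and $K$ change by factors $1+O(\mu)$. Moreover,
\begin{equation}\label{frozen}
\frac{d\theta}{d\phi}=\sqrt\e\,\nu'(R\sin\phi)\bigl(1+O_1(\mu)\bigr),\qquad
\Gamma(\omega)=\Gamma(R\sin\phi)\bigl(1+O(\mu)\bigr),
\end{equation}
and the duration of the turn is
\begin{equation}\label{L}
L=\sqrt\e\,P(R)+O_1(\mu^2)\asymp\mu.
\end{equation}
In \eqref{frozen} and \eqref{L}, the quantities $\e,R,\mu$ take their initial values, and $O_1$ refers to the initial values of $(\theta,\ell)$.
\end{lemma}

\begin{proof}
Put $a=(1-X^{-1})/\sqrt\e$, so that $\phi$ is the argument of $(a,\omega)$. By \eqref{sys},
\[
\dot a=-\frac{1-\sqrt\e\,a}{\sqrt\e}\Psi'+\Bigl(1-\frac b2\Bigr)a,\qquad
\nu'\dot\omega=\frac a{\sqrt\e}+2\Psi'.
\]
Using $\Psi'\nu'=\omega$, $2\Psi'-\omega^2=2\nu$ and \eqref{mono}, we obtain
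\begin{align}
\dot\phi&=\frac1{\sqrt\e\,\nu'(\omega)}\Bigl[1+\sqrt\e\sin\phi\cos\phi\Bigl(\frac{2\nu(\omega)}\omega-\Bigl(1-\frac b2\Bigr)\nu'(\omega)\Bigr)\Bigr],\notag\\
\dot\ell&=\bigl(b+2\Gamma(\omega)\bigr)\sin^2\phi.\label{ell}
\end{align}
Regard the right sides as functions of $(\phi,\theta,\ell)$, for small $\mu$. The functions $\nu/\omega$ and $\nu'$, and their images under $\partial$, are $O(1+|\omega|)$. Since $b$ and $\dot b$ are bounded, the square bracket is $1+O_1(\mu)$. Also $X=1+O_1(\mu)$, so \eqref{nu} gives $\nu'(\omega)=\nu'(R\sin\phi)(1+O_1(\mu))$. Thus \eqref{frozen} holds with the current values of $(\theta,\ell)$ in place of the initial ones. Using \eqref{nu} again, we see that both $d\theta/d\phi$ and $d\ell/d\phi$ are $O_1(\mu)$.

The function $\log\mu$ is Lipschitz in $(\theta,\ell)$. Hence the solution exists on a $\phi$-interval of length $2\pi$. By Gronwall's inequality, $(\theta,\ell)$ differs there from its initial value by $O_1(\mu)$. By \eqref{b} and \eqref{nu}, $\log(\sqrt\e\,\nu'(R\sin\phi))$ has bounded first and second derivatives in $(\theta,\ell)$, and $\log\Gamma(R\sin\phi)$ has bounded first derivatives. We may therefore replace current values by initial values in \eqref{frozen}. Integration gives \eqref{L}.
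\end{proof}

\subsection{Proof of Theorem \ref{t-main}(ii)}
By \eqref{b}, $K$ is bounded. For $\kappa>0$ put $h(\theta)=(24\kappa K(\theta))^{1/3}$. In this proof, $o(1)$ denotes a quantity which is uniformly as small as we wish if first $\kappa$ is chosen small and then $\theta$ is restricted to be large. We have $h=o(1)$, $\e/h^2=o(1)$ and $|\dot h|\le Ch$.

\textbf{Step 1.} \emph{Turns with prescribed ends.} Consider a turn which starts at time $\theta$ with $\phi=\pi/2$, that is, with $X=1$ and $v>0$. Suppose that initially $\sqrt{8\Phi}/h\in[\frac1{200},4]$. Then $\mu$ is small and $R$ is large, so \eqref{P} and \eqref{L} give
\[
L=(1+o(1))\sqrt{8\Phi},\qquad \frac{\partial L}{\partial\ell}=(1+o(1))\sqrt{2\Phi}>0.
\]
Call a pair $(\theta,\theta^+)$ \emph{admissible} if its normalized length $x=(\theta^+-\theta)/h(\theta)$ lies in $[\frac1{100},3]$. Each admissible pair is joined by exactly one of the turns just described. By the implicit function theorem, this turn is a $C^1$ function of the pair.

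\textbf{Step 2.} \emph{The action of a turn.} Put
\[
k=\tfrac12e^{-2\theta}(X^2-1),\qquad
\mathcal H(W,k,\theta)=e^{-2\theta}\Bigl(\frac{(X-1)^2}{2\e}+\Psi(W)\Bigr).
\]
Then \eqref{sys} is the Hamiltonian system $\dot W=\mathcal H_k$, $\dot k=-\mathcal H_W$. For an admissible pair, let
\[
A(\theta,\theta^+)=\int_\theta^{\theta^+}(\mathcal H-k\dot W)
\]
along the corresponding turn. Since $k=0$ at both ends, the first variation formula gives
\begin{equation}\label{var}
\frac{\partial A}{\partial\theta}=-\mathcal H\big|_{\theta},\qquad
\frac{\partial A}{\partial\theta^+}=\mathcal H\big|_{\theta^+}.
\end{equation}
We have $\Psi(W)=X^2\Psi(v)+(X^2-1)(1+v)-2\log X$ and $\e(1+|v|)\le C\mu^2$. Hence
\[
\mathcal H-k\dot W=\frac1K\Bigl(\e\Psi(W)-\frac{(X-1)^2}{2X}\Bigr)=\frac\Phi K\bigl(2\sin^2\phi-1+o(1)\bigr).
\]
Since $(2P_1-P)/P\to1/3$ by \eqref{P}, Lemma \ref{l-turn} yields
\begin{equation}\label{A}
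A=\bigl(\tfrac13+o(1)\bigr)\frac{\Phi L}K=(1+o(1))\frac{L^3}{24K}=\kappa\bigl(x^3+o(1)\bigr).
\end{equation}

\textbf{Step 3.} \emph{Minimization.} Fix a small $\kappa$ and a large $\sigma$, and let $M\ge\sigma+1$. Consider all chains $\sigma=\theta_0<\dots<\theta_n=M$ whose consecutive pairs are admissible, with $n$ arbitrary. Such chains exist: take steps with $x=1$ until the remaining gap has $x\le2$. The number $n$ is bounded and at least $2$, and for each $n$ the chains form a compact set. So some chain minimizes
\[
S=\sum_{j=0}^{n-1}\bigl(\kappa^{-1}A(\theta_j,\theta_{j+1})+1\bigr).
\]
If one of its gaps had $x\ge2$, bisecting that gap would change $S$ by $1-\frac34x^3+o(1)<0$, by \eqref{A}. So all gaps have $x<2$. If one had $x\le\frac1{50}$, merging it with a neighbor would change $S$ by at most $2.02^3-2^3-1+o(1)<0$. Both operations preserve admissibility. Hence all gaps have $\frac1{50}<x<2$, and $\partial S/\partial\theta_j=0$ for $0<j<n$.

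By \eqref{var}, the two turns meeting at $\theta_j$ have the same value of $\mathcal H=e^{-2\theta_j}\Psi(v)$ there. Both have $X=1$ and $v>0$, so their values of $(X,v)$ agree. The turns therefore form one solution on $[\sigma,M]$, with $\Phi\asymp h^2$ uniformly in $M$.

Let $M\to\infty$. Since $h$ is small, these solutions stay in a compact subset of $\{X>0\}$ on each bounded interval. A subsequence converges to a solution on $[\sigma,\infty)$ with $\Phi>0$ and $X(\sigma)=1$. It gives a singular solution of \eqref{eq}. A solution with $\Phi>0$ has $\dot X\ne0$ whenever $X=1$, so it can arise from only countably many $\sigma$. As $\sigma$ is an arbitrary large number, there are uncountably many singular solutions.\qed

\subsection{An open set of singular solutions}
When $g''$ is essentially nonincreasing, a direct argument gives more, and (G) is not needed.

\begin{proposition}\label{p-open}
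Suppose that $g\in C^3$ and $g''>0$ for large $s$, that $g'\to\infty$, and that $\int^\infty(g''')^+/g''\,ds<\infty$. Then a nonempty open set of Cauchy data gives singular solutions.
\end{proposition}

\begin{proof}
For a solution of \eqref{y}, put $p=y'$, $N=t-g(y)$ and
\[
Q=\tfrac12(g'p-1)^2+g''Np^2+g'e^{-N},
\]
where the derivatives of $g$ are evaluated at $y$. From $p'=-e^{-N}$ and $N'=1-g'p$ we get
\[
Q'=g'''Np^3+g''pe^{-N}(1-2N).
\]
The hypotheses imply that $g''$ is bounded. Choose $s_1$ so large that $g'(s_1)\ge2$, that $\int_{s_1-1}^\infty(g''')^+/g''<\frac14$, and that the data $y=s_1$, $g'p=1$, $N=2\log g'$ give $Q<\frac18$. Consider any solution with nearby data.

As long as $Q<\frac14$ and $N>\frac12$, the three terms of $Q$ are nonnegative. Therefore
\[
g'p>\tfrac14,\qquad N>\log(4g')>1,\qquad Q'\le\frac{(g''')^+}{4g''}\,p.
\]
The last inequality gives $Q<\frac3{16}$. So these bounds persist for all later $t$. Since $(g(y))'>\frac14$, we conclude that $y\to\infty$.
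\end{proof}

\section{An adiabatic invariant and proof of Theorem \ref{t-bif}}\label{s-bif}
Assume (G) and (S). Fix $\delta\in(0,\frac12)$ with $2\delta\le\mu_0^2$. Then fix $\theta_0\ge\theta_\delta$ such that $\e\le\delta$ on $[\theta_0,\infty)$ and \eqref{slow}, \eqref{slow2} hold there.

\begin{lemma}\label{l-adia}
If $0<\Phi\le\delta$ on $[\theta_0,\theta_1]$, then
\[
\frac{\Phi\mu}K(\theta_0)\asymp\frac{\Phi\mu}K(\theta_1),
\]
with constants independent of the solution and of $\theta_1$.
\end{lemma}

\begin{proof}
Put $I(R)=\iint_{a^2+\omega^2<R^2}\nu'(\omega)\,da\,d\omega$. Then $I'=RP$, so $I\asymp R^2(1+R)$. Green's formula and the identity $\omega\nu=(\Psi+\Lambda)\nu'$ give
\[
I=\oint a\nu'\,d\omega=R^2(P-P_1),\qquad I=-\oint\nu\,da=\tfrac12R^2(P_1+P_2).
\]
Define $J=\e^{3/2}I(R)/K$, so that $J\asymp\Phi\mu/K$. By \eqref{eps}, \eqref{ell} and the two identities above,
\begin{align*}
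\frac{\dot J}J&=\frac{b-6}2+\frac{R^2P}{2I}(\dot\ell-b+2)\\
&=\frac{R^2}{2I}\Bigl[b\,(P\sin^2\phi-P_1)+2\,(P\,\Gamma(\omega)\sin^2\phi-P_2)\Bigr].
\end{align*}
We integrate this over one turn. Suppose first that $b$ and $R$ are replaced by their initial values, and $d\theta/d\phi$ and $\Gamma(\omega)$ by the leading terms in \eqref{frozen}. Then each of the two parentheses has integral zero, by the definitions of $P$, $P_1$ and $P_2$.

It remains to estimate the error. After multiplication by $R^2/2I$, each term in the first parenthesis has integral $O(\sqrt\e P_1)=O(\mu)$, and each term in the second has integral $O(\sqrt\e P_2)=O(\sqrt\e)$. Each of these four terms has a fixed sign. The logarithms of $I,P,P_1,P_2$ are Lipschitz in $\log R$, so Lemma \ref{l-turn} shows that the replacement changes each term by a factor $1+O(\mu)$. By \eqref{slow2}, $b$ varies by $O(\mu b+\sqrt\e)$. Writing $[\,\cdot\,]$ for the increment over the turn, we obtain
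\[
\bigl|[\log J]\bigr|\le C(\mu^2b+\mu\sqrt\e).
\]
On the other hand, $[\ell]\ge c\mu b$ by \eqref{ell}. Since $\mu\le\sqrt\Phi+\sqrt\e$ and $L\asymp\mu$, it follows that
\[
\bigl|[\log J]\bigr|\le C\,[\sqrt\Phi\,]+C\int_{\rm turn}\sqrt\e\,d\theta.
\]
The sum over all complete turns is at most $C\sqrt\delta+C\int_{\theta_0}^\infty\sqrt\e\,d\theta$. A last incomplete turn changes $\log J$ by $O(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bif}]
Let $U(r,\alpha)=u(r/\sqrt{\lambda(\alpha)},\alpha)$, which is the regular solution of \eqref{eq} with $U(0,\alpha)=\alpha$. It defines a solution of \eqref{sys} at heights $0\le s<\alpha$, with
\begin{equation}\label{reg}
X=-\tfrac12rU_rT'(U),\qquad e^W=\tfrac14r^2e^{T(U)}.
\end{equation}
At $s=0$ this gives
\begin{equation}\label{bdry}
X=\frac{u_r(1,\alpha)}{u_\infty'(1)},\qquad e^W=\frac{\lambda(\alpha)}{\lambda_\infty}.
\end{equation}
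For fixed $\alpha$, both quantities in \eqref{reg} are of order $r^2$ as $r\to0$. Hence $v\to+\infty$ and $\Phi\to\frac12$ as $s\to\alpha$. By monotonicity, $\Phi\le\frac12$ for $\theta\ge\theta_0$. Also $\Phi>0$ everywhere, because the solution is not the equilibrium.

\textbf{Step 1.} \emph{The rate.} Since $T''(\alpha)\to\infty$, Proposition \ref{p-large} shows that $\Phi(\theta_0)<\delta$ for large $\alpha$. Choose $\theta_1=\theta_1(\alpha)>\theta_0$ with $\Phi(\theta_1)=\delta$. The same proposition gives $K(\theta_1)\asymp T''(\alpha)\sim g''(\alpha)$. In particular, $\theta_1\to\infty$. As $\theta_0$ and $\delta$ are fixed, Lemma \ref{l-adia} yields
\[
\Phi(\theta_0)\asymp1/g''(\alpha).
\]
Thus $|X-1|+|W|\asymp g''(\alpha)^{-1/2}$ at $\theta_0$. The flow from $\theta_0$ back to $s=0$ is a local diffeomorphism which fixes $(X,W)=(1,0)$. So the same estimate holds at $s=0$, and \eqref{bdry} gives \eqref{rate}. Convergence in $C^2_{\rm loc}((0,1])$ follows from continuous dependence on $\lambda$ and on the data at $r=1$.

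\textbf{Step 2.} \emph{The oscillation.} By \eqref{reg}, the vector $(X-1,\,e^W-X^2)$ is continuous in $(r,\alpha)$ for $0\le r\le\sqrt{\lambda(\alpha)}$. It never vanishes, and it equals $(-1,0)$ at $r=0$. So it has a continuous argument which equals $\pi$ at $r=0$.

For $r>0$, its second component has the sign of $v$. At every zero of $v$, the derivative $\dot v$ has the sign of $X-1$. Hence, as $s$ increases, the argument crosses multiples of $\pi$ only upward. By Lemma \ref{l-turn}, the number of crossings in $[\theta_0,\theta_1(\alpha)]$ tends to infinity with $\alpha$. The argument at $s=0$ is therefore a continuous function of $\alpha$ which tends to $-\infty$.

Consequently, for each sign there are arbitrarily large $\alpha$ with $X=1$ and $\pm W>0$ at $s=0$. For these $\alpha$, \eqref{rate} and \eqref{bdry} give $\pm(\lambda(\alpha)-\lambda_\infty)\ge cg''(\alpha)^{-1/2}$. Together with the upper bound in \eqref{rate}, this proves \eqref{osc}.
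\end{proof}

\appendix
\section{Nonlinearities in a Hardy field}
\begin{proof}[Proof of Corollary \ref{c-Hardy}]
Every element of a Hardy field eventually has a constant sign and is eventually monotone. It therefore has a limit in $[-\infty,\infty]$. In particular, $g/s^2\to\infty$ if and only if $g''\to\infty$. We distinguish three cases.

Suppose that $g''\to\infty$. Then $\beta>0$ eventually. Since $(g'/g'')'=1-\beta$ and $g'/g''>0$, the limit of $\beta$ is at most $1$. The limits of $D\beta$ and $D^2\beta$ must then be zero. The limit of $D\beta/\beta$ is not positive, because $\beta$ is bounded. It is not negative, because $\int^\infty\beta\,d\tau=\infty$. So (G) and (S) hold, and Theorem \ref{t-main}(i) applies.

Suppose that $g''$ does not tend to $\infty$ but $g'$ does. Then $g''$ is eventually positive, monotone and bounded, and Proposition \ref{p-open} applies.

In the remaining case, $f(s)\le Ce^{as}$ for some $a>0$. Take $t_1$ large, and data with $0<y(t_1)<1$ and $\frac1{4a}<y'(t_1)<\frac1{2a}$. By concavity, $|y''|\le Ce^{-t_1}e^{-(t-t_1)/2}$ for $t\ge t_1$. Hence $y'\ge\frac1{8a}$ for all $t\ge t_1$, and $y\to\infty$.
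\end{proof}

\section{A supercritical nonlinearity with two singular solutions}
\begin{proof}[Proof of Theorem \ref{t-ex}]
We construct $b$ together with a nontrivial global solution of \eqref{sys}, and recover $f$ afterwards. Put $Z=\e X^2\Psi(v)$. We work in the region
\[
\mathcal O=\{(X,v,\e):\ 0<\e<1,\ \tfrac1{16}<\Phi<\tfrac14\},
\]
where $\frac14<X<\frac74$. If $\frac34\le X\le1$ in $\mathcal O$, then $Z\ge\frac1{32}$, and so $v\ne0$. Let $E$ be the part of $\mathcal O$ where $\frac34\le X\le1$ and $v<0$. On $E$, the quantity $\zeta=-\e v$ lies in $[\frac1{32},C]$, and thus $e^v=O(\e)$.

Take $\psi\in C_c^\infty((\frac34,1))$ with $\psi\ge0$ and $\psi\not\equiv0$. Set
\[
\chi=\psi(X),\qquad B=\frac{X\psi'(X)}Z\qquad\text{on }E,
\]
and $\chi=B=0$ elsewhere. These functions are smooth and bounded on $\mathcal O$. For large $\theta_*$, solve \eqref{sys} together with
\[
\dot\e=(b-2)\e,\qquad b=B/\theta,
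\]
starting from $(X,v,\e)=(\frac12,0,e^{-2\theta_*})$ at $\theta=\theta_*$. Initially $\Phi=\frac18$. While the solution stays in $\mathcal O$, we have $|b|\le1$ and $e^{-3\theta}\le\e\le e^{-\theta}$.

\textbf{Step 1.} \emph{The solution is global.} We have $\dot\chi=BZ+O(\e)$. By \eqref{mono},
\[
\frac d{d\theta}\Bigl(\Phi-\frac\chi\theta\Bigr)=2\e X^2\Lambda(v)+O(\theta^{-2}).
\]
Since $e^v\le C/\e$, we have $\Lambda(v)\le1+C\theta e^v$. Moreover, $e^v=1-\dot X/X$ has a bounded integral over intervals of length at most $1$. It follows that $|\Phi-\frac18|\le C/\theta_*$. For large $\theta_*$, the solution therefore exists and stays in $\mathcal O$ for all $\theta\ge\theta_*$.

\textbf{Step 2.} \emph{We have $\e e^{2\theta}\to\infty$.} On $E$,
\[
\dot Z=\dot\Phi-(X-1)\dot X=X(1-X)+O(1/\theta).
\]
Hence, with the terms containing $\chi$ read as zero outside $E$,
\[
b=\frac d{d\theta}\Bigl(\frac\chi{\theta Z}\Bigr)+\frac{\chi X(1-X)}{\theta Z^2}+O(\theta^{-2}).
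\]
By Lemma \ref{l-time}, the zeros of $v$ are simple and have bounded gaps. In each component of $\{v<0\}$, $X$ crosses $[\frac34,1]$ with speed at most $2$. The middle term is nonnegative, and each such crossing contributes at least $c/\theta$ to its integral. Thus $\log(\e e^{2\theta})=\int_{\theta_*}^\theta b\to\infty$.

\textbf{Step 3.} \emph{The function $b$ and all its derivatives are $O(1/\theta)$.} On $E$ we have $Z=X^2(\zeta-\e+\e e^{-\zeta/\e})$ and
\[
\dot X=X(1-e^{-\zeta/\e}),\qquad
\dot\zeta=(b-2)\zeta-1+X^{-1}+2\e(1-e^{-\zeta/\e}).
\]
So $(X,\zeta,\e,1/\theta)$ solves an autonomous system there. Its right side and the function $B$ have bounded derivatives of every order on $E$. Hence all $\theta$-derivatives of $B$ along the solution are bounded.

\textbf{Step 4.} \emph{The nonlinearity.} Define $s$ and $T$ by
\[
\dot s=e^{-\theta}/\e,\qquad \dot T=1/\e,\qquad s(\theta_*)=0,\qquad T(\theta_*)=3\theta_*+1.
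\]
Then $s$ ranges over $[0,\infty)$. As a function of $s$, $T$ is smooth with $T'=e^\theta$ and $T''=\e e^{2\theta}$. Put $f=e^TT''/(T')^3$, so that $T$ solves \eqref{t}. The solution of Step 1 gives a second solution of \eqref{t} on $[0,\infty)$. Hence \eqref{eq} has two singular solutions.

It remains to check the hypotheses for $g=T+\log\e-\theta$. With $w=1+(b-3)\e$ and $G=\e g$, we compute
\[
g'=we^\theta,\qquad g''=(w+\dot w)\e e^{2\theta},\qquad
H=\frac{(w+\dot w)G}{w^2},\qquad \dot G=(b-2)G+w.
\]
So $g\ge g(0)=1$. By Step 3, $w\to1$, $G\to\frac12$ and $H\to\frac12$, and all $\theta$-derivatives of these three functions tend to zero. By Step 2, $g''\to\infty$, whence $g/s^2\to\infty$. Thus (G1) holds with $q=2$. Finally, $d/d\log g=(G/w)\,d/d\theta$, so Lemma \ref{l-G} gives (G2).
\end{proof}

\end{document}
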